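\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\as}{\mathrm{as}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ato}{\xrightarrow{\approx}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

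\title{Asymptotic homotopy lifting and the soft sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carri\'on and Schafhauser proved that sequential inductive limits of semiprojective $C^*$-algebras have the asymptotic homotopy lifting property, and they knew of no case in which the property fails. We find its exact range in terms of the density character of the domain. For arbitrary quotient maps, it holds for separable domains and first fails at $\aleph_1$. For quotient maps of separable $C^*$-algebras, it first fails at the bounding number $\fb$. We also obtain equivariant and completely positive lifts.

The same method lifts homotopies of $^*$-homomorphisms with control on norms, and this yields a criterion for semiprojectivity. We use the criterion to prove that $C(S^2)$ is an inductive limit of semiprojective $C^*$-algebras.
\end{abstract}

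\maketitle

\section*{Introduction}

Fix a $C^*$-algebra $A$ and a surjective $^*$-homomorphism $\pi\colon E\to B$, and write $IB=C([0,1],B)$. Suppose we are given a homotopy $\theta\colon A\to IB$ and a lift $\tilde\phi\colon A\to E$ of its initial point. The homotopy lifting problem asks for $\tilde\theta\colon A\to IE$ with
\begin{equation}\label{eq:problem}
\ev_0\tilde\theta=\tilde\phi\qquad\text{and}\qquad (I\pi)\tilde\theta=\theta.
\end{equation}
For $^*$-homomorphisms, Blackadar solved this problem when $A$ is semiprojective \cite{Bla16}. Carri\'on and Schafhauser \cite{CS} posed it for the asymptotic morphisms of Connes and Higson \cite{CH}. In their terminology, $(A,\pi)$ has the \emph{asymptotic homotopy lifting property} if the problem is always solvable when the three maps are asymptotic morphisms and equalities are read in the limit. Their main theorem establishes the property for every $\pi$ when $A$ is a sequential inductive limit of semiprojective $C^*$-algebras. They also treat separable $A$ when $\pi$ is approximately decomposable, and they leave open whether the property can fail.

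Two later papers bear on this. Shulman \cite{Shu} lifted homotopies out of an arbitrary separable $C^*$-algebra, exactly rather than in the limit, provided the initial point of the homotopy is a $^*$-homomorphism. Bunke \cite[Lemmas~3.7 and~3.8]{Bun} used her theorem to lift homotopies after composition with a semiprojective $^*$-homomorphism. A result of this kind is what the reduction in \cite[Theorem~5.2]{CS} requires. So the bare statement that separable $C^*$-algebras have the asymptotic homotopy lifting property should be credited to these three papers together. That route passes through shape theory, which ties it to separable algebras and does not keep track of group actions or complete positivity.

We construct the lift directly and find the precise point at which the property breaks down. Write $\dens(A)$ for the least infinite cardinal bounding the size of some dense subset of $A$. The \emph{bounding number} $\fb$ is the least size of a set of functions $\N\to\N$ that no single function eventually dominates.

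\begin{maintheorem}\label{thm:A}
Let $\mathfrak m$ be an infinite cardinal, and consider the pairs $(A,\pi\colon E\to B)$ with $\dens(A)\le\mathfrak m$.
\begin{enumerate}
\item All of these pairs have the asymptotic homotopy lifting property if and only if $\mathfrak m=\aleph_0$.
\item All of those with $E$ separable have it if and only if $\mathfrak m<\fb$.
\end{enumerate}
In the positive cases, if $\ev_0\theta_t=\pi\tilde\phi_t$ for all $t$, then the lift can be chosen so that \eqref{eq:problem} holds for all $t$.
\end{maintheorem}

Our counterexamples are commutative, and in both of them $A$ is the closure of a directed union of projective $C^*$-algebras. Hence the word ``sequential'' cannot be dropped from \cite[Theorem~A]{CS}. In the second one, $E=C([0,1])$. Both $\fb=\aleph_1$ and $\fb>\aleph_1$ are consistent with ZFC (see \cite{Blass}), so ZFC does not decide whether the property holds for all $A$ with $\dens(A)=\aleph_1$ and all separable $E$.

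The construction also preserves additional structure. Part~\ref{B2} below extends to asymptotic morphisms the completely positive homotopy lifting that Shulman proved for $^*$-homomorphisms.

\begin{maintheorem}\label{thm:B}
Let $A$ be separable, and let $\tilde\phi\colon A\ato E$ and $\theta\colon A\ato IB$ be asymptotic morphisms with $\ev_0\theta_t=\pi\tilde\phi_t$ for all $t$. An asymptotic morphism $\tilde\theta$ satisfying \eqref{eq:problem} for all $t$ can be chosen
\begin{enumerate}
\item\label{B1} equivariant, if $\pi$, $\tilde\phi$, and $\theta$ are equivariant for actions of a second countable locally compact group;
\item\label{B2} completely positive and contractive (c.p.c.), if each $\tilde\phi_t$ is c.p.c.\ and $(\theta_t)$ lifts to some point-norm continuous family of c.p.c.\ maps $A\to IE$.
\end{enumerate}
\end{maintheorem}

The hypotheses in \ref{B2} are clearly necessary. When each $\theta_t$ is c.p.c., the second one is automatic if $\pi$ has a c.p.c.\ splitting or, by \cite{CE}, if $A$ is nuclear.

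One motivation for \cite{CS} was Blackadar's question of whether every separable $C^*$-algebra is an inductive limit of semiprojective ones \cite[4.4]{Bla85}. The introduction of \cite{CS} singles out $C(S^2)$ as an open case. Loring and Shulman \cite{LS} answered the question for cones. Thiel \cite{Thi} showed that the class of such limits is closed under shape domination and contains $C_0(\R^2)\otimes\mathcal K$. Homotopy lifting was proposed in \cite{CS} as a possible obstruction. We use it in the opposite direction and settle the case of $C(S^2)$.

For $\delta\ge0$, let the \emph{soft sphere} $S_\delta$ be the universal unital $C^*$-algebra generated by the entries of a $2\times2$ projection $(p_{ij})$ with $\|p_{11}+p_{22}-1\|\le\delta$. Then $S_0\cong C(S^2)$, which is not semiprojective (see \cite{ST}).

\begin{maintheorem}\label{thm:C}
If $\delta>0$ and $1/\delta$ is not an integer, then $S_\delta$ is semiprojective. Consequently, $C(S^2)$ is a sequential inductive limit of semiprojective $C^*$-algebras with surjective connecting maps.
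\end{maintheorem}

We do not answer Blackadar's question in general, nor for $C(\mathbb T^2)$ or $C(S^3)$.

All of the positive results rest on Proposition~\ref{prop:kappa}, which makes sense of the formula $f(s)\mapsto f(s(1-u))$ for $f\in IE$ and a quasicentral approximate unit $u$ of $\ker(\pi)$. Running a homotopy along an approximate unit is an old idea. It appears in Voiculescu's work on quasidiagonality \cite{Voi}, in the treatment of excision for asymptotic morphisms \cite{CH,Dad,GHT}, and, through homogeneous relations, in \cite{LS,Thi,Shu}. For Theorem~\ref{thm:C}, the important feature of the formula is that it does not increase norms. From this we deduce that a norm inequality imposed on a semiprojective $C^*$-algebra preserves semiprojectivity whenever it can be made strict by an arbitrarily short homotopy (Theorem~\ref{thm:collar}). For the soft sphere, a maximum principle produces such a homotopy unless $p_{11}+p_{22}$ equals $1+\delta$ or $1-\delta$ in some quotient. That can happen only when $1/\delta$ is an integer.

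\subsection*{Notation}
We put $I=[0,1]$ and $\R_+=[0,\infty)$, and we identify a $C^*$-algebra $D$ with the constant functions in $ID$. Throughout, $\pi\colon E\to B$ is a surjective $^*$-homomorphism with kernel $J$. Its mapping cylinder and the associated map are
\[
Z=\{(e,f)\in E\oplus IB:\pi(e)=f(0)\},\qquad \varpi\colon IE\to Z\colon f\mapsto\big(f(0),(I\pi)(f)\big).
\]
The kernel of $\varpi$ is $C_0((0,1],J)$. The map $\varpi$ is surjective: given $(e,f)\in Z$, lift $f$ to $g\in IE$ and add the constant $e-g(0)\in J$. We also write $\varpi$ for the induced maps on functions of $t\in\R_+$.

\tableofcontents

\section{Asymptotic morphisms and diagonalization}\label{sec:prelim}

This section fixes our conventions and isolates the one place where $\fb$ enters the positive results. In Sections~\ref{sec:prelim}--\ref{sec:ahlp}, a second countable locally compact group $G$ acts point-norm continuously on $A$, $E$, and $B$, and $\pi$ is equivariant. The group is needed only for Theorem~\ref{thm:B}\ref{B1} and may otherwise be taken trivial.

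As in \cite{GHT}, let $\fT B$ be the $C^*$-algebra of those $f\in C_b(\R_+,B)$ for which $\gamma\mapsto\gamma\cdot f$ is norm continuous on $G$. It contains the ideal $\fT_0B=C_0(\R_+,B)$, and we put $B_\as=\fT B/\fT_0B$.

\begin{definition}
An \emph{asymptotic morphism} $\phi\colon A\ato B$ is a function $A\to\fT B$, written $a\mapsto(\phi_t(a))_{t\in\R_+}$, that induces an equivariant $^*$-homomorphism $\phi_\as\colon A\to B_\as$. We write $\phi\cong\psi$ if $\phi_\as=\psi_\as$.

The pair $(A,\pi)$ has the \emph{asymptotic homotopy lifting property} if, whenever $\tilde\phi\colon A\ato E$ and $\theta\colon A\ato IB$ satisfy $\ev_0\theta\cong\pi\tilde\phi$, there is $\tilde\theta\colon A\ato IE$ with $\ev_0\tilde\theta\cong\tilde\phi$ and $(I\pi)\tilde\theta\cong\theta$.
\end{definition}

For trivial $G$, this is \cite[Definition~5.1]{CS}.

\begin{lemma}\label{lem:onto}
The functors $\fT$ and $\fT_0$ preserve surjections.
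\end{lemma}

\begin{proof}
This is standard for $\fT_0$, and for $C_b(\R_+,\,\cdot\,)$ it is contained in \cite[Lemma~6.1]{CS}. Lift $f\in\fT B$ to $g\in C_b(\R_+,E)$. For $\xi\in C_c(G)$, the function $t\mapsto\int_G\xi(\gamma)\,\gamma\cdot g(t)\,d\gamma$ lies in $\fT E$ and lifts $\int_G\xi(\gamma)\,\gamma\cdot f\,d\gamma$. Elements of the latter form approximate $f$, and the range of $\fT E\to\fT B$ is closed.
\end{proof}

Call a function $F\colon\R_+\times\R_+\to\R$ \emph{negligible} if
\[
\limsup_{\tau\to\infty}\ \sup_{t\le n}F(t,\tau)\le0\qquad\text{for all } n\in\N.
\]
For countable families, the next lemma is the usual reparametrization argument. The bounding number plays a similar role in \cite{FHKT}. Recall that $\fb$ is uncountable.

\begin{lemma}\label{lem:diag}
Given fewer than $\fb$ negligible functions, there is a continuous $r\colon\R_+\to\R_+$ with $r(t)\ge t$ such that $\limsup_{t\to\infty}F(t,r(t))\le0$ for each of them.
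\end{lemma}

\begin{proof}
For each $F$, choose $m_F\colon\N\to\N$ such that $F(t,\tau)\le1/(n+1)$ whenever $t\le n+1$ and $\tau\ge m_F(n)$. Some $m\colon\N\to\N$ eventually dominates every $m_F$. Take any continuous $r$ with $r(t)\ge\max\{t,m(n)\}$ for $t\in[n,n+1]$.
\end{proof}

\section{An asymptotic path lifting map}\label{sec:kappa}

Here we construct an asymptotic splitting of $\varpi$. In the absence of a group action, the existence of some asymptotic splitting also follows from \cite{Shu}. We need the following more precise form.

\begin{proposition}\label{prop:kappa}
If $E$ is separable, there is a point-norm continuous family of c.p.c.\ maps $\kappa_t\colon IE\to IE$, $t\in\R_+$, with the following properties, where all limits are in norm as $t\to\infty$:
\begin{enumerate}
\item\label{k1} $(I\pi)\kappa_t=I\pi$ for all $t$;
\item\label{k2} $\kappa_t(fg)-\kappa_t(f)\kappa_t(g)\to0$ for all $f,g\in IE$;
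\item\label{k3} $\kappa_t(f)\to0$ for all $f\in\ker(\varpi)$;
\item\label{k4} $\kappa_t(e)\to e$ for all $e\in E$, and $\varpi(\kappa_t(f))\to\varpi(f)$ for all $f\in IE$;
\item\label{k5} $\|\gamma\kappa_t-\kappa_t\gamma\|\to0$ uniformly for $\gamma$ in compact subsets of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Lemma~1.4]{Kas} and linear interpolation, there is a continuous path $(u_\tau)_{\tau\in\R_+}$ of positive contractions in $J$ such that $u_\tau x\to x$ for $x\in J$, $[u_\tau,e]\to0$ for $e\in E$, and $\gamma\cdot u_\tau-u_\tau\to0$ uniformly on compact subsets of $G$. Polynomial approximation gives
\begin{equation}\label{eq:qc}
\zeta(u_\tau)x\to\zeta(1)x,\qquad[\zeta(u_\tau),e]\to0,\qquad\gamma\cdot\zeta(u_\tau)-\zeta(u_\tau)\to0,
\end{equation}
uniformly for $\zeta$, $x$, $e$, and $\gamma$ in compact subsets of $C(I)$, $J$, $E$, and $G$.

Let $\chi(x)=\max\{1-|x|,0\}^{1/2}$ for $x\in\R$. Given $t,\tau\in\R_+$, put $\lambda=1+t$. For integers $j\ge0$ and $f\in IE$, define
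\[
v_j=\chi(\lambda u_\tau-j)\qquad\text{and}\qquad f_j(s)=f\big(s\max\{1-j/\lambda,0\}\big).
\]
The $v_j$ are commuting positive elements of the unitization of $J$. They satisfy $\sum_jv_j^2=1$, $v_iv_j=0$ for $|i-j|\ge2$, and $v_j=0$ for $j\ge\lambda+1$. Hence
\[
K_{t,\tau}(f)=\sum_{j\ge0}v_jf_jv_j
\]
defines a c.p.c.\ map $IE\to IE$, which depends point-norm continuously on $(t,\tau)$. Modulo $J$ we have $v_0=1$ and $v_j=0$ for $j\ge1$, so $(I\pi)K_{t,\tau}=I\pi$.

Let $\osc_t(f)$ be the supremum of $\|f(s)-f(s')\|$ over $|s-s'|\le1/\lambda$. Then $\osc_t(f)\to0$ as $t\to\infty$, and $\|f_j-f_{j+1}\|\le\osc_t(f)$. Write $\approx$ between two expressions if their difference tends to $0$ as $\tau\to\infty$, uniformly for $t$ in bounded sets. For $t$ in a bounded set, only boundedly many $j$ occur, and the functions $x\mapsto\chi(\lambda x-j)$ lie in a compact subset of $C(I)$. Moreover, every $f_j$ takes values in the compact set $f(I)$. So \eqref{eq:qc} applies and gives
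\begin{align*}
K_{t,\tau}(fg)&\approx\sum_{i,j}v_iv_j\,f_ig_i\,v_jv_i,\\
K_{t,\tau}(f)K_{t,\tau}(g)&\approx\sum_{i,j}v_iv_j\,f_ig_j\,v_jv_i.
\end{align*}
Only pairs with $|i-j|\le1$ contribute, and $\sum_{i,j}(v_iv_j)^2=1$. The right-hand sides therefore differ by at most $\|f\|\osc_t(g)$, so the function
\begin{equation}\label{eq:n1}
\|K_{t,\tau}(fg)-K_{t,\tau}(f)K_{t,\tau}(g)\|-\|f\|\osc_t(g)
\end{equation}
is negligible.

If $f\in\ker(\varpi)$, then $f$ takes values in $J$, and so $K_{t,\tau}(f)\approx\sum_j\chi(\lambda-j)^2f_j$. This is a convex combination of the $f_j$ with $j>\lambda-1$. As $f(0)=0$, each of these has norm at most $\osc_t(f)$. Thus
\begin{equation}\label{eq:n2}
\|K_{t,\tau}(f)\|-\osc_t(f)
\end{equation}
is negligible. Finally, for $e\in E$ and compact $V\subseteq G$, the functions
\begin{equation}\label{eq:n3}
\|K_{t,\tau}(e)-e\|\qquad\text{and}\qquad\sup_{\gamma\in V}\|\gamma K_{t,\tau}-K_{t,\tau}\gamma\|
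\end{equation}
are negligible. Indeed, they are bounded by $\sum_j\|[v_j,e]\|$ and $2\sup_{\gamma\in V}\sum_j\|\gamma\cdot v_j-v_j\|$, respectively.

Apply Lemma~\ref{lem:diag} to \eqref{eq:n1}--\eqref{eq:n3}, with the elements running through countable dense subsets of $IE$, $\ker(\varpi)$, and $E$, and with $V$ running through a sequence of compact sets whose interiors cover $G$. Put $\kappa_t=K_{t,r(t)}$. Since these maps are linear and contractive, the resulting limits extend from the dense subsets. This proves everything except the second half of \ref{k4}. That follows from the first half and \ref{k1}, because $\kappa_t(f)(0)=\kappa_t(f(0))(0)$.
\end{proof}

\section{The asymptotic homotopy lifting property}\label{sec:ahlp}

We now prove Theorem~\ref{thm:B} and the positive half of Theorem~\ref{thm:A}. The plan is to lift the given data to $IE$ arbitrarily and then apply $\kappa_\tau$, with $\tau$ growing quickly enough to remove the errors.

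\begin{lemma}\label{lem:Lambda}
Suppose $E$ is separable and $D\subseteq\fT IE$ is a $G$-invariant $C^*$-subalgebra with $\fT_0IE\subseteq D$ and $\dens(D)<\fb$. There is a continuous $r\colon\R_+\to\R_+$ such that $\Lambda(f)(t)=\kappa_{r(t)}(f(t))$ defines a c.p.c.\ map $\Lambda\colon D\to\fT IE$ with the following properties:
\begin{enumerate}
\item\label{L1} the induced map $\Lambda_\as\colon D\to(IE)_\as$ is an equivariant $^*$-homomorphism;
\item\label{L2} $\varpi(\Lambda(f))-\varpi(f)\in\fT_0Z$ for all $f\in D$;
\item\label{L3} $\Lambda_\as(f)=0$ whenever $\varpi(f)\in\fT_0Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the $\kappa_\tau$ are linear contractions, the limits in Proposition~\ref{prop:kappa}\ref{k2}--\ref{k4} are uniform on compact sets. Hence, for $f,g\in D$ and $k\in D\cap\ker(\varpi)$, the functions
\begin{gather*}
\big\|\kappa_\tau\big(f(t)g(t)\big)-\kappa_\tau(f(t))\,\kappa_\tau(g(t))\big\|,\\
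\big\|\varpi\big(\kappa_\tau(f(t))-f(t)\big)\big\|,\qquad\text{and}\qquad\|\kappa_\tau(k(t))\|
\end{gather*}
are negligible. Let $f$, $g$, and $k$ run through dense subsets of size less than $\fb$, and take $r$ from Lemma~\ref{lem:diag}. By density, $\Lambda$ is multiplicative modulo $\fT_0IE$, satisfies \ref{L2}, and maps $D\cap\ker(\varpi)$ into $\fT_0IE$. If $\varpi(f)\in\fT_0Z$, then $f\in(D\cap\ker(\varpi))+\fT_0IE$ by Lemma~\ref{lem:onto}, which gives \ref{L3}.

It remains to consider the action of $G$. Let $V\subseteq G$ be a compact neighborhood of the identity and let $\epsilon>0$. By Proposition~\ref{prop:kappa}\ref{k5}, there is $t_0$ such that
\[
\|\gamma\cdot\Lambda(f)(t)-\Lambda(\gamma\cdot f)(t)\|\le\epsilon\|f\|,\qquad\gamma\in V,\ t\ge t_0,\ f\in D.
\]
For such $\gamma$ and $t$ we get $\|\gamma\cdot\Lambda(f)(t)-\Lambda(f)(t)\|\le\epsilon\|f\|+\|\gamma\cdot f-f\|$. Since $\Lambda(f)([0,t_0])$ is compact, it follows that $\Lambda(f)\in\fT IE$. The displayed estimate also shows that $\Lambda_\as$ is equivariant.
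\end{proof}

\begin{theorem}\label{thm:lift}
Suppose that $A$ is separable, or that $E$ is separable and $\dens(A)<\fb$. For every $\psi\colon A\ato Z$ there is $\tilde\theta\colon A\ato IE$ with $\varpi\tilde\theta_t=\psi_t$ for all $t$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:onto}, we can lift $\psi(a)$ to $\fT IE$ for each $a$ in a dense subset of $A$ of size at most $\dens(A)$. Let $D_0$ be the $G$-invariant $C^*$-algebra generated by these lifts. Orbits in $\fT IE$ are separable, so $\dens(D_0)\le\dens(A)$. The image of $D_0$ in $Z_\as$ is $\psi_\as(A)$.

Under either hypothesis there is a separable $G$-invariant $C^*$-subalgebra $E_0\subseteq E$ with $D_0\subseteq\fT IE_0$. The mapping cylinder of $E_0\to\pi(E_0)$ is a $C^*$-subalgebra of $Z$. Apply Lemma~\ref{lem:Lambda} to this surjection and $D=D_0+\fT_0IE_0$. By \ref{L1} and \ref{L3}, $\Lambda_\as$ descends to an equivariant $^*$-homomorphism $\sigma\colon\psi_\as(A)\to(IE)_\as$. Let $\eta\colon A\to\fT IE$ be any lift of $\sigma\psi_\as$. Then $\eta$ is an asymptotic morphism, and $\varpi\eta\cong\psi$ by \ref{L2}.

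For each $a\in A$, lift $\psi(a)-\varpi(\eta(a))\in\fT_0Z$ to $\fT_0IE$ and add the result to $\eta(a)$. This defines $\tilde\theta$.
\end{proof}

\begin{corollary}\label{cor:ahlp}
Under the hypotheses of Theorem~\ref{thm:lift}, $(A,\pi)$ has the asymptotic homotopy lifting property. If $\ev_0\theta_t=\pi\tilde\phi_t$ for all $t$, then \eqref{eq:problem} can be arranged for all $t$.
\end{corollary}

\begin{proof}
Put $\theta'_t(a)=\theta_t(a)+\pi(\tilde\phi_t(a))-\theta_t(a)(0)$. Then $\theta'\cong\theta$, with equality under the additional hypothesis. Apply Theorem~\ref{thm:lift} to $\psi=(\tilde\phi,\theta')\colon A\ato Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part~\ref{B1} is contained in Corollary~\ref{cor:ahlp}. For \ref{B2}, take $G$ trivial and let $g_t\colon A\to IE$ be the given c.p.c.\ lifts of $\theta_t$. After passing to the $C^*$-subalgebra generated by all $\tilde\phi_t(a)$ and $g_t(a)(s)$, we may assume $E$ is separable.

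We first arrange that $\ev_0g_t=\tilde\phi_t$. With $u_\tau$ as in the proof of Proposition~\ref{prop:kappa}, the c.p.c.\ maps
\[
g_{t,\tau}(a)=u_\tau^{1/2}\tilde\phi_t(a)u_\tau^{1/2}+(1-u_\tau)^{1/2}g_t(a)(1-u_\tau)^{1/2}
\]
also lift $\theta_t$. Since $g_t(a)(0)-\tilde\phi_t(a)\in J$, we have $g_{t,\tau}(a)(0)\to\tilde\phi_t(a)$ as $\tau\to\infty$, uniformly for bounded $t$. Given a finite subset of $A$ and $\epsilon>0$, we may take $\tau$ to be a continuous function of $t$ so large that the error on this set is below $\epsilon$ for all $t$. Hence $(\tilde\phi,\theta)\colon A\to\fT Z$ is a point-norm limit of maps with c.p.c.\ lifts to $\fT IE$. The set of c.p.c.\ maps from a separable $C^*$-algebra into a quotient that have c.p.c.\ lifts is point-norm closed \cite[Theorem~6]{Arv}. So we may assume $\varpi g_t=(\tilde\phi_t,\theta_t)$.

Apply Lemma~\ref{lem:Lambda} to the $C^*$-algebra generated by $g(A)$ and $\fT_0IE$. Then $\eta=\Lambda g$ is a c.p.c.\ asymptotic morphism. It satisfies $(I\pi)\eta_t=\theta_t$ by Proposition~\ref{prop:kappa}\ref{k1}, and $\eta_t(a)(0)-g_t(a)(0)\to0$ for all $a\in A$.

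To restore the initial condition, note that the functions
\[
\sup_{s\le1/(1+\tau)}\|\eta_t(a)(s)-g_t(a)(s)\|-\|\eta_t(a)(0)-g_t(a)(0)\|
\]
are negligible. Let $r'$ be given by Lemma~\ref{lem:diag}, with $a$ running through a countable dense set, and put $c_t(s)=\max\{1-(1+r'(t))s,0\}$. The maps $\tilde\theta_t=c_tg_t+(1-c_t)\eta_t$ are c.p.c.\ and satisfy \eqref{eq:problem} for all $t$. By the choice of $r'$, $\tilde\theta_t(a)-\eta_t(a)\to0$ for all $a\in A$, so $\tilde\theta$ is an asymptotic morphism.
\end{proof}

\section{Counterexamples}\label{sec:counter}

From now on $G$ is trivial. In this section we complete the proof of Theorem~\ref{thm:A}. In both examples $A=C_0((0,1],D)$, where $D$ is a unital $C^*$-algebra generated by commuting self-adjoint unitaries. So $A$ is the closure of a directed union of projective $C^*$-algebras of the form $C_0((0,1],\mathbb C^k)$. Define $h\in A$ by $h(s)=s1$, and for a self-adjoint unitary $w\in D$, define $z_w\in A$ by $z_w(s)=sw$.

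\begin{lemma}\label{lem:connected}
Let $X$ be a compact Hausdorff space, let $\psi\colon A\ato C(X)$ be an asymptotic morphism, and let $t_n\to\infty$. There do not exist connected sets $X_n\subseteq X$ and points $x_n^\pm\in X_n$ such that
\[
\sup_{x\in X_n}|\psi_{t_n}(h)(x)-1|\to0\qquad\text{and}\qquad\psi_{t_n}(z_w)(x_n^\pm)\to\pm1.
\]
\end{lemma}

\begin{proof}
Suppose they exist. Since $z_w^2=h^2$, we have $\sup_{x\in X_n}|\psi_{t_n}(z_w)(x)^2-1|\to0$. For large $n$, the real part of $\psi_{t_n}(z_w)$ changes sign on $X_n$, so it vanishes at some $x\in X_n$. At that point $\psi_{t_n}(z_w)(x)^2\le0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:aleph1}
Let $X=[-1,1]^{\omega_1}$ and $Y=\{-1,1\}^{\omega_1}$, and let $\pi\colon C(X)\to C(Y)$ be the restriction map. Then $A=C_0((0,1],C(Y))$ has $\dens(A)=\aleph_1$, and $(A,\pi)$ fails the asymptotic homotopy lifting property.
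\end{proposition}

\begin{proof}
The algebra $C(Y)$ is nonseparable and is generated by the $\aleph_1$ coordinate functions, which gives the density character. Let $\theta\colon A\to IC(Y)$ be the inclusion and let $\tilde\phi=0$. If there were a lift $\tilde\theta$, then $\psi=\ev_1\tilde\theta$ would satisfy $\pi(\psi_t(a))\to a(1)$ for all $a\in A$.

By the Stone--Weierstrass theorem, each continuous function on $X$ depends on only countably many coordinates. Choose $\alpha<\omega_1$ such that none of the functions $\psi_n(h)$, $n\in\N$, depends on the coordinate $\alpha$. Let $w\in C(Y)$ be that coordinate. For every $n$, let $X_n$ be the arc $\{x\in X:x_\beta=1\text{ for all }\beta\ne\alpha\}$. Its endpoints lie in $Y$, and $w$ takes the values $\pm1$ there. Each $\psi_n(h)$ is constant on the arc, and these constants tend to $1$. This contradicts Lemma~\ref{lem:connected}.
\end{proof}

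\begin{proposition}\label{prop:b}
Let $Y=\{0\}\cup\{1/k:k\ge1\}$, and let $\pi\colon C(I)\to C(Y)$ be the restriction map. There is a commutative $C^*$-algebra $A$ with $\dens(A)\le\fb$ such that $(A,\pi)$ fails the asymptotic homotopy lifting property.
\end{proposition}

\begin{proof}
Let $y_k\in C(Y)$ equal $-1$ at $1/k$ and $1$ elsewhere. Fix a set $\mathcal M$ of $\fb$ many sequences $(m(n))_{n\ge0}$ of positive integers that no single sequence eventually dominates. Let $D\subseteq\prod_{n\ge0}C(Y)$ be generated by the elements $w_m=(y_{m(n)})_{n\ge0}$ for $m\in\mathcal M$, and let $A=C_0((0,1],D)$. Put $\ell(t)=2\operatorname{dist}(t,\mathbb Z)$, and define $^*$-homomorphisms $\theta_t\colon A\to IC(Y)$ by
\[
\theta_t(a)(s)=a\big(s\ell(t)\big)_n,\qquad n\le t<n+1.
\]
They depend point-norm continuously on $t$, because $a(0)=0$ and $\ell$ vanishes at the integers. Also, $\ev_0\theta_t=0$.

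Suppose there is a lift $\tilde\theta$ for $\theta$ and $\tilde\phi=0$. Put $\psi=\ev_1\tilde\theta$ and $t_n=n+\frac12$. Then $\pi(\psi_{t_n}(a))-a(1)_n\to0$ for all $a\in A$. In particular, $\psi_{t_n}(h)(0)\to1$. Choose positive integers $k_n$ such that $\psi_{t_n}(h)$ varies by less than $1/(n+1)$ on $[0,1/k_n]$. Some $m\in\mathcal M$ satisfies $m(n)\ge k_n$ for infinitely many $n$. Along these $n$, the element $w=w_m$ and the intervals $X_n=[0,1/m(n)]$, with their endpoints, contradict Lemma~\ref{lem:connected}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Corollary~\ref{cor:ahlp} with Propositions~\ref{prop:aleph1} and~\ref{prop:b}.
\end{proof}

\section{A controlled homotopy lifting property}\label{sec:controlled}

We turn to $^*$-homomorphisms. Recall from \cite{Bla85} that a $^*$-homomorphism $\alpha\colon A_0\to A$ of separable $C^*$-algebras is \emph{semiprojective} if, for every inductive sequence $(B_n)$ with surjective connecting maps and every $\phi\colon A\to\varinjlim B_n$, the composition $\phi\alpha$ lifts to some $B_n$. The algebra $A$ is semiprojective if its identity map is.

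Without the two estimates, the next theorem is due to Blackadar \cite{Bla16} for identity maps. For general $\alpha$, compare \cite[Lemmas~3.7 and~3.8]{Bun}; the algebra of paths in the proof is also used there. The estimates are what we need.

\begin{theorem}\label{thm:controlled}
Let $\alpha\colon A_0\to A$ be semiprojective, and let $\tilde\phi\colon A\to E$ and $\theta\colon A\to IB$ be $^*$-homomorphisms with $\ev_0\theta=\pi\tilde\phi$. For every finite set $\mathcal F\subseteq A_0$ and $\epsilon>0$, there is a $^*$-homomorphism $\tilde\theta\colon A_0\to IE$ such that $\ev_0\tilde\theta=\tilde\phi\alpha$, $(I\pi)\tilde\theta=\theta\alpha$, and, for all $a\in\mathcal F$,
\begin{align}
\|\tilde\theta(a)\|&<\max\big\{\|\tilde\phi(\alpha(a))\|,\|\theta(\alpha(a))\|\big\}+\epsilon,\label{eq:norm}\\
\|\tilde\theta(a)-\tilde\theta(a)(0)\|&<\|\theta(\alpha(a))-\theta(\alpha(a))(0)\|+\epsilon.\label{eq:length}
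\end{align}
\end{theorem}

\begin{proof}
Replace $E$ by a separable $C^*$-subalgebra that contains $\tilde\phi(A)$ and whose image in $B$ contains all $\theta(a)(s)$. By Proposition~\ref{prop:kappa}\ref{k2} and~\ref{k3}, the family $(\kappa_t)$ induces a $^*$-homomorphism $\sigma\colon Z\to(IE)_\as$. By \ref{k4}, $\sigma(\varpi(e))=e$ for $e\in E$.

Let $\mathcal E_n$ consist of those $g\in C_b([n,\infty),IE)$ for which $\varpi(g(t))$ is independent of $t$. The restriction maps $\mathcal E_n\to\mathcal E_{n+1}$ are surjective, and the limit $\mathcal E_\infty$ is the image of $\mathcal E_0$ in $(IE)_\as$. For $f\in IE$, the function $t\mapsto\varpi(\kappa_t(f))-\varpi(f)$ lies in $\fT_0Z$, so it lifts to $\fT_0IE$. Hence $\sigma(Z)\subseteq\mathcal E_\infty$.

Put $\psi=(\tilde\phi,\theta)\colon A\to Z$. Since $\alpha$ is semiprojective, $\sigma\psi\alpha$ lifts to some $\mathcal E_n$. This lift is a family of $^*$-homomorphisms $\tilde\theta_t\colon A_0\to IE$, $t\ge n$. The map $\varpi\tilde\theta_t$ is independent of $t$ and converges pointwise to $\psi\alpha$, so it equals $\psi\alpha$. For $a\in A_0$, put $z=\psi(\alpha(a))$ and $e=\tilde\phi(\alpha(a))$. Then
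\begin{align*}
\limsup_t\|\tilde\theta_t(a)\|&=\|\sigma(z)\|\le\|z\|,\\
\limsup_t\|\tilde\theta_t(a)-e\|&=\|\sigma(z-\varpi(e))\|\le\|z-\varpi(e)\|.
\end{align*}
These bounds are the right-hand sides of \eqref{eq:norm} and \eqref{eq:length} without the $\epsilon$. Take $\tilde\theta=\tilde\theta_t$ for large $t$.
\end{proof}

Strict norm inequalities always lift to a finite stage of an inductive system, whereas closed ones need not. The following criterion gives a way to pass from the former to the latter. Its proof by successive corrections follows the pattern of \cite[Theorem~3.1]{LS}, which goes back to Akemann and Pedersen. There the relations are homogeneous and the homotopy is a rescaling.

\begin{theorem}\label{thm:collar}
Let $T$ be a semiprojective $C^*$-algebra, let $\mathcal D\subseteq T$ be finite, and let $\delta>0$. Let $q\colon T\to S$ be the quotient by the ideal generated by the elements $(|d|-\delta)_+$, $d\in\mathcal D$. Suppose there is a point-norm continuous path of $^*$-homomorphisms $\beta_s\colon T\to S$, $s\in I$, such that $\beta_0=q$ and
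\[
\|\beta_s(d)\|<\delta,\qquad d\in\mathcal D,\ 0<s\le1.
\]
Then $S$ is semiprojective.
\end{theorem}

\begin{proof}
Let $\phi\colon S\to B=\varinjlim B_n$ be a $^*$-homomorphism, where the connecting maps are surjective. Choose increasing finite sets $\mathcal F_k\subseteq T$ with dense union, and choose $s_1>s_2>\cdots$ in $(0,1]$ tending to $0$ such that
\begin{equation}\label{eq:sk}
\|\beta_s(a)-q(a)\|<2^{-k},\qquad a\in\mathcal F_k,\ s\le s_k.
\end{equation}
Since $T$ is semiprojective, $\phi\beta_{s_1}$ lifts to some $\psi_1\colon T\to B_n$. After increasing $n$, we have $\|\psi_1(d)\|<\delta$ for all $d\in\mathcal D$. Fix this $n$, and let $\pi\colon B_n\to B$ be the canonical surjection.

Suppose $\psi_k\colon T\to B_n$ lifts $\phi\beta_{s_k}$ and satisfies $\|\psi_k(d)\|<\delta$ for all $d\in\mathcal D$. Apply Theorem~\ref{thm:controlled} to the identity map of $T$, the initial lift $\psi_k$, and the homotopy $\phi\beta_s$, with $s$ running from $s_k$ down to $s_{k+1}$. Use the finite set $\mathcal F_k\cup\mathcal D$, and let $\psi_{k+1}$ be the endpoint of the lifted homotopy. On this compact interval, the maximum of $\|\phi(\beta_s(d))\|$ is less than $\delta$. So for small enough $\epsilon$, \eqref{eq:norm}, \eqref{eq:length}, and \eqref{eq:sk} give
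\[
\|\psi_{k+1}(d)\|<\delta\quad(d\in\mathcal D),\qquad\|\psi_{k+1}(a)-\psi_k(a)\|<3\cdot2^{-k}\quad(a\in\mathcal F_k).
\]
As $\psi_{k+1}$ lifts $\phi\beta_{s_{k+1}}$, the induction continues.

The sequence $(\psi_k)$ converges point-norm to a $^*$-homomorphism $\psi\colon T\to B_n$ with $\pi\psi=\phi q$ and $\|\psi(d)\|\le\delta$ for all $d\in\mathcal D$. Thus $\psi$ factors through $S$ and gives a lift of $\phi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:sphere}

For a unital $C^*$-algebra $D$ and $X=(x_{ij})\in M_2(D)$, write $\Tr(X)=x_{11}+x_{22}\in D$. We regard $D$ as a subalgebra of $M_2(D)$ through $x\mapsto\operatorname{diag}(x,x)$. To apply Theorem~\ref{thm:collar}, we must move a projection $P\in M_2(D)$ so as to decrease $\|\Tr(P)-1\|$.

We begin with the case where $\Tr(P)$ is a scalar. The conjugates of $P$ by the identity and the three Pauli matrices add up to $2\Tr(P)$. The following lemma is therefore a consequence of the description of scalar sums of four projections due to Kruglyak, Rabanovich, and Samo\u{\i}lenko \cite{KRS}. Their reflection argument is very short in this case, so we include it.

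\begin{lemma}\label{lem:gap}
Let $D$ be a nonzero unital $C^*$-algebra, and let $P\in M_2(D)$ be a projection with $\Tr(P)=\lambda1$ for some $\lambda\in\R$. Then either $\lambda=1$ or $|\lambda-1|=1/n$ for a positive integer $n$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of all $\lambda$ that occur as $D$ and $P$ vary. Clearly $\Sigma\subseteq[0,2]$. Replacing $P$ by $1-P$ shows that $\Sigma$ is invariant under $\lambda\mapsto2-\lambda$.

If $\lambda\in\Sigma$ is nonzero, then also $1/\lambda\in\Sigma$. To see this, let $D'=PM_2(D)P$, a nonzero $C^*$-algebra with unit $P$. Put $q_{ij}=\lambda^{-1}Pe_{ij}P\in D'$, where the $e_{ij}$ are the matrix units. Then $q_{ij}^*=q_{ji}$. Since $\sum_je_{ij}Pe_{jk}=\lambda e_{ik}$, we also have $\sum_jq_{ij}q_{jk}=q_{ik}$. So $(q_{ij})$ is a projection in $M_2(D')$, and $q_{11}+q_{22}=\lambda^{-1}P$.

Composing these two operations shows that if $1+1/x\in\Sigma$ and $x>1$, then $1+1/(x-1)\in\Sigma$. If $x>0$ is not an integer, repeating this step leads to $1+1/x'\in\Sigma$ with $0<x'<1$, which contradicts $\Sigma\subseteq[0,2]$. This settles the case $\lambda>1$, and the case $\lambda<1$ follows by symmetry.
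\end{proof}

The next lemma reduces the general case to the scalar one. It uses two familiar facts about quantum Markov semigroups: generators of the form studied by Lindblad \cite{Lin} give positive semigroups, and the support of a stationary state is invariant. We verify what is needed.

\begin{lemma}\label{lem:max}
Let $D$ be generated as a unital $C^*$-algebra by the entries of a projection $P=(p_{ij})\in M_2(D)$. Put $b=\Tr(P)$ and $d=b-1$, and define $L\colon D\to D$ by
\[
L(x)=\sum_{i,j}p_{ij}\,x\,p_{ji}-\tfrac12(bx+xb).
\]
If $\|d\|\le\delta$, where $\delta>0$ and $1/\delta$ is not an integer, then there is a self-adjoint $h\in D$ with $\|d+L(h)\|<\delta$.
\end{lemma}

\begin{proof}
Since $p_{ji}=p_{ij}^*$, the first summand of $L$ is a positive map, so it generates a semigroup of positive maps. The second summand generates the positive maps $x\mapsto e^{-sb/2}xe^{-sb/2}$. By the Lie product formula, $e^{sL}$ is positive for $s\ge0$. It is also unital, because $L(1)=\Tr(P^2)-b=0$. For $R>0$, put
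\[
M_R=\frac1R\int_0^Re^{sL}\,ds\qquad\text{and}\qquad h_R=\frac1R\int_0^R(R-s)e^{sL}(d)\,ds.
\]
Then $M_R$ is positive and unital, and $M_RL=(e^{RL}-\mathrm{id})/R$ has norm at most $2/R$. The element $h_R$ is self-adjoint, and integration by parts gives $d+L(h_R)=M_R(d)$.

Suppose, for a contradiction, that $\|M_R(d)\|\ge\delta$ for all $R$. Choose states $\rho_R$ with $|\rho_R(M_R(d))|\ge\delta$, and let $\rho$ be a weak$^*$ cluster point of the states $\rho_RM_R$ as $R\to\infty$. Then $\rho L=0$, and $c=\rho(d)$ equals $\delta$ or $-\delta$. Consider the proper closed left ideal
\[
N=\{y\in D:\rho(y^*y)=0\}.
\]
It contains $d-c$, since $\rho((d-c)^2)=\rho(d^2)-\delta^2\le0$.

For $y\in N$, the Cauchy--Schwarz inequality gives $\rho(by^*y)=\rho(y^*yb)=0$. Hence
\[
0=\rho\big(L(y^*y)\big)=\sum_{i,j}\rho\big((yp_{ji})^*(yp_{ji})\big),
\]
and so $yp_{ji}\in N$ for all $i$ and $j$. The $p_{ji}$ form a self-adjoint generating set, so $N$ is a two-sided ideal. In the nonzero quotient $D/N$, the image of $\Tr(P)$ is the scalar $1\pm\delta$. This contradicts Lemma~\ref{lem:gap}.
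\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $T$ be the universal unital $C^*$-algebra generated by the entries of a $2\times2$ projection. It is semiprojective. Indeed, given a $^*$-homomorphism from $T$ into an inductive limit, lift the image of the unit to a projection at some finite stage. Then lift the $2\times2$ projection to the matrices over the resulting corner at a later stage.

The soft sphere $S_\delta$ is the quotient of $T$ by the ideal generated by $(|p_{11}+p_{22}-1|-\delta)_+$. Let $P\in M_2(S_\delta)$ be the canonical projection, put $d=\Tr(P)-1$, and take $h\in S_\delta$ from Lemma~\ref{lem:max}. The element $k=\frac12(Ph-hP)\in M_2(S_\delta)$ is skew-adjoint, so $P_s=e^{sk}Pe^{-sk}$ is a smooth path of projections. Its derivative at $s=0$ is
\[
kP-Pk=PhP-\tfrac12(Ph+hP),
\]
and applying $\Tr$ to this gives $L(h)$. Therefore
\[
\Tr(P_s)-1=(1-s)d+s\big(d+L(h)\big)+O(s^2).
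\]
Since $\|d\|\le\delta$ and $\|d+L(h)\|<\delta$, we get $\|\Tr(P_s)-1\|<\delta$ for all small $s>0$. After rescaling $s$, the projections $P_s$ define a path $\beta_s\colon T\to S_\delta$ as in Theorem~\ref{thm:collar}. So $S_\delta$ is semiprojective.

In $S_0$, the canonical projection has the form $\left(\begin{smallmatrix}x&z\\z^*&1-x\end{smallmatrix}\right)$ with $x=x^*$. Such a matrix is idempotent exactly when $xz=zx$ and $zz^*=z^*z=x-x^2$. Thus $S_0$ is commutative, and its spectrum is the sphere
\[
\big\{(x,z)\in\R\times\mathbb C:(x-\tfrac12)^2+|z|^2=\tfrac14\big\}.
\]
Put $\delta_n=2/(2n+1)$. The kernels of the maps $T\to S_{\delta_n}$ increase with $n$, and their union is dense in the kernel of $T\to S_0$. Hence $C(S^2)\cong\varinjlim S_{\delta_n}$, and each $S_{\delta_n}$ is semiprojective.
\end{proof}

\begin{corollary}
Let $X$ be a compact metrizable space that is homotopy equivalent to a finite wedge of circles and $2$-spheres; for example, $X$ may be any simply connected finite $2$-complex. Then $C(X)$ is an inductive limit of semiprojective $C^*$-algebras.
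\end{corollary}

\begin{proof}
A separable $C^*$-algebra is semiprojective exactly when its unitization is, and finite direct sums of semiprojective $C^*$-algebras are semiprojective \cite[Chapter~14]{Lor}. A point of $S^2$ gives compatible characters of the $S_{\delta_n}$. Their kernels are therefore semiprojective, with limit $C_0(\R^2)$. As $C_0(\R)$ is semiprojective, taking direct sums and unitizing proves the result for wedges. By \cite{Thi}, the class of sequential inductive limits of semiprojective $C^*$-algebras is closed under homotopy equivalence of separable $C^*$-algebras.
\end{proof}

\begin{remark}
The restriction on $\delta$ is needed for this method. Starting from $\lambda=2$ and $D=\mathbb C$, the two operations in Lemma~\ref{lem:gap} produce a finite dimensional $D$ and a projection $P\in M_2(D)$ with $\Tr(P)=1+1/n$. A tracial state on $D$ takes the value $1+1/n$ on $\Tr(P')$ for every projection $P'$ homotopic to $P$. So the path required in Theorem~\ref{thm:collar} does not exist when $\delta=1/n$. We have not determined whether $S_{1/n}$ is semiprojective for $n\ge2$.
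\end{remark}

\end{document}
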